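\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\e}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\begin{center}{\bf\Large On the Yamabe problem for noncompact manifolds:\\[2mm]
solvability is not a Borel property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The noncompact Yamabe problem asks which complete metrics are conformal to a complete metric of constant scalar curvature. We prove that no Borel condition characterizes them: on a certain three-manifold they form a complete analytic set. If the constant is required to be positive, the same conclusion holds on $\R^3$, and no Borel criterion exists even among metrics of scalar curvature at least one. Hence the capacity tests known for zero and negative curvature on domains of the sphere have no counterpart for the general problem.
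\end{abstract}

\section{Introduction}
Let $(M,g)$ be a complete, connected, noncompact Riemannian manifold of dimension $n\ge3$. We consider the problem
\begin{equation}\label{eq}
L_gu=\lambda u^{\frac{n+2}{n-2}},\quad u>0\ \mbox{ in } M,\qquad u^{\frac4{n-2}}g\ \mbox{ is complete},
\end{equation}
where $\lambda\in\{-1,0,1\}$, $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ and $R_g$ is the scalar curvature.

\medskip
Up to scaling, the solutions of \eqref{eq} are the complete metrics of constant scalar curvature conformal to $g$. On closed manifolds such a metric always exists, by the work of Yamabe, Trudinger, Aubin and Schoen. The noncompact question was raised by Yau \cite{Y} and Kazdan \cite{K}. Jin \cite{J} found manifolds on which it has no solution, and this left the problem of deciding when a solution exists.

\medskip
For $\lambda=-1$, the theory goes back to Loewner-Nirenberg \cite{LN} and Aviles-McOwen \cite{AM}, and Labutin \cite{L} characterized the admissible domains of the sphere by a Wiener test. For $\lambda=0$, Karakhanyan \cite{Ka} showed that a domain of the sphere is admissible exactly when its complement has zero Bessel capacity $C_{1+2/n,n/2}$. For $\lambda=1$, Schoen-Yau \cite{SY} obtained necessary conditions, while Schoen \cite{S} and Mazzeo-Pacard \cite{MP} constructed solutions. Recently Chen-Ma \cite{CM} treated any closed manifold of positive Yamabe constant with a finite set of at least two points removed; see also \cite{LZh} for complements of closed sets. On general manifolds, conditions on the Yamabe constant at infinity give solutions of the equation \cite{G}, but do not give completeness.

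\medskip
Is there a necessary and sufficient condition valid for all metrics? To make the question precise, we give the space of smooth metrics on $M$ the $C^\infty_{loc}$ topology, which is Polish. Let $\Y_-(M)$, $\Y_0(M)$, $\Y_+(M)$ be the sets of complete metrics for which \eqref{eq} is solvable with $\lambda=-1,0,1$, and let $\Y(M)$ be their union. Volumes, curvature integrals, capacities, eigenvalues and Yamabe constants of subdomains are Borel functions of $g$. So any condition formed from such quantities by countably many limits, suprema and series defines a Borel set. The sets $\Y_-(M)$ and $\Y_0(M)$ are always Borel, see Proposition \ref{borel}.

\medskip
A subset of a Polish space is {\it analytic} if it is the projection of a Borel set. It is {\it complete analytic} if, in addition, every analytic subset of $\mathbb N^{\mathbb N}$ is a continuous preimage of it. Such a set is not Borel, and its complement is not analytic \cite{Ke}. Foreman-Rudolph-Weiss \cite{FRW} used this notion to answer the isomorphism problem of ergodic theory in the negative. We obtain an answer of the same kind.

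\begin{teo}\label{t1}
The set $\Y_+(\R^3)$ is complete analytic. Moreover, its intersection with $\{g: R_g\ge1\}$ is not Borel.
\end{teo}

In the problem of Yau and Kazdan the sign of the constant is free. This does not restore a criterion.

\begin{teo}\label{t2}
There is a connected three-manifold $M$ with two ends such that $\Y(M)$ is complete analytic.
\end{teo}

\begin{remark}
The theorems also exclude a complete list of obstructions. Indeed, unsolvability cannot be equivalent to the existence of a vector field, a function or a measure satisfying a Borel condition, since the complement of $\Y(M)$ would then be analytic.
\end{remark}

\begin{remark}
We work in dimension three only, and use the Harnack inequality of Li-Zhang \cite{LZ}. The manifold of Theorem \ref{t2} has infinite topological type, and we do not decide whether $\Y(\R^3)$ is Borel.
\end{remark}

The idea is to encode a countable tree $T$ in a metric $g_T$. The end of $g_T$ is a scalar-flat horn made of thinner and thinner cones, one for each finite sequence of integers. On a distant cone, every solution is close to a radial solution of $\Delta U+(3-r^{3/4})U^5=0$, which is either small or a single bubble. The sizes of the cones are such that a bubble of the right scale in one cone requires the previous bubble to lie in the parent cone. We then shorten the axis of the horn, so that only bubbles of the right scale, in cones belonging to $T$, contribute to its length. Completeness becomes equivalent to the existence of an infinite branch. The shortening is a variant of the drawstrings of Kazaras-Xu \cite{KX} and Lee-Naber-Neumayer \cite{LNN}.

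\medskip
Section 2 treats the Borel cases and prepares the local models. The metrics $g_T$ are defined in Section 3, and the two theorems are proved in Sections 4 and 5. The letters $C,c$ stand for positive constants which may vary, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Preliminaries}
We start with a consequence of standard estimates. Fix $o\in M$ and an exhaustion by smooth relatively compact domains $\Omega_j\ni o$. Let $d_j(g,u)$ be the distance from $o$ to $\partial\Omega_j$ in $u^{4/(n-2)}g$, so that completeness means $d_j\to\infty$.

\begin{proposition}\label{borel}
The sets $\Y_0(M)$ and $\Y_-(M)$ are Borel. The sets $\Y_+(M)$ and $\Y(M)$ are analytic.
\end{proposition}

\pf Each $d_j$ is continuous. So the pairs $(g,u)$ with $g$ complete and $u$ solving \eqref{eq} form a Borel set, whence the second claim.

Let $\mathcal S_0(g)$ consist of the positive solutions of $L_gu=0$ with $u(o)=1$, and $\mathcal S_-(g)$ of the nonnegative solutions of $L_gu=-u^{(n+2)/(n-2)}$. In both cases \eqref{eq} is solvable if and only if
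$$\sup_j\ \sup_{u\in\mathcal S(g)}d_j(g,u)=\infty.$$
Necessity is clear. For sufficiency when $\lambda=0$, choose $u_i\in\mathcal S_0(g)$ with $\sup_jd_j(g,2^{-i}u_i)\ge i$, and take $\sum2^{-i}u_i$, which converges by Harnack's inequality. When $\lambda=-1$, take the largest element of $\mathcal S_-(g)$, namely the decreasing limit of the solutions in $\Omega_j$ with infinite boundary values. Finally, the Harnack and Keller-Osserman estimates show that the inner supremum is upper semicontinuous in $g$. \fin

From now on $n=3$, so that $L_g=-\Delta_g+R_g/8$.

\subsection{Scalar-flat tubes}
Write the metric of $\Sp^2$ as $(1-z^2)^{-1}dz^2+(1-z^2)d\theta^2$, and let $\av{\cdot}$ be the mean value over $\Sp^2$. In the next two lemmas, $\Delta$ and $\nabla$ refer to this metric.

\begin{lemma}\label{cross}
There are smooth functions $v(z),\phi(z)$ on $[-1,1]$ and numbers $\gamma>0$, depending smoothly on $\sigma\ge0$, such that $v=0$ for $\sigma=0$ and
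$$1-\Delta(\phi+v)-|\nabla v|^2=\gamma(1-z^2)^2,\qquad \av{e^{2\phi\pm v}}=1,\qquad e^{v(1)}\le Ce^{-\sigma}.$$
\end{lemma}

\pf A point of $\Sp^2$ has zero capacity. Hence for $j\ge0$ there is a smooth $\psi_j(z)$ of mean zero with $\psi_j(1)=-1$ and $\|\nabla\psi_j\|_2\le1/(j+1)$. Patch the functions $\sigma\psi_j$ by a partition of unity in $\sigma$ subordinate to the intervals $(j-1,j+1)$. This gives $\hat v$ of mean zero with $\hat v(1)=-\sigma$ and $\|\nabla\hat v\|_2\le1$. Define $\gamma>0$ and $\chi$ by
$$\Delta\chi=1-|\nabla\hat v|^2-\gamma(1-z^2)^2,\qquad \av\chi=0.$$
Put $v=\hat v+\alpha$ and $\phi=\chi-\hat v+\alpha'$, with the two constants fixed by $\av{e^{2\phi\pm v}}=1$. Then
$$e^{2\alpha}=\av{e^{2\chi-3\hat v}}\big/\av{e^{2\chi-\hat v}},$$
and the denominator is at least $1$ by Jensen's inequality. The Moser-Trudinger inequality bounds $\av{e^{-6\hat v}}$. By Green's formula,
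$$\chi(x)\le C+\frac1{2\pi}\int_{\Sp^2}\ln\frac2{|x-y|}\,|\nabla\hat v(y)|^2dy,$$
so Jensen's inequality bounds $\av{e^{4\chi}}$, as in \cite{BM}. Thus $\alpha\le C$. \fin

Let $\rho(t)>0$ and $\sigma(t)\ge0$ be smooth. We call this pair {\it $(S,\e)$-slow} at $t$ if $\sigma(t)\le S$ and all derivatives of $\sigma$ and $\ln\rho$ at $t$, of orders between $1$ and $1/\e$, have modulus at most $\e$. Taking $v,\phi,\gamma$ at the parameter $\sigma(t)$, we consider on $\Sp^2\times\R$ the smooth metrics
\begin{equation}\label{tube}
g=N^2dt^2+e^{2\Phi}\Big[\frac{dz^2}{1-z^2}+(1-z^2)(d\theta+a\,dt)^2\Big],
\quad N=\rho e^{v+2\Psi},\quad e^\Phi=\rho e^{\phi+\Psi}.
\end{equation}

\begin{lemma}\label{flat}
There are smooth functions $\Psi$ and $a$ of $z$, of $\sigma$, and of the derivatives of $\sigma$ and $\ln\rho$ of orders $1$ to $6$, with the following properties. For every $S$, they are defined wherever the pair is $(S,\e)$-slow with $\e\le\e_0(S)$. At such points $R_g=0$ and $|\Psi|\le C_S\e$. Moreover $\Psi=0$ for $z=\pm1$.
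\end{lemma}

\pf The term $a\,dt$ does not change the mean curvature of the slices $\{t=const\}$. It only adds an off-diagonal entry to their second fundamental form. The Gauss equation and the variation formula for the mean curvature give
\begin{equation}\label{R}
N^2R_g=\mathcal Q-\tfrac12(1-z^2)^2a_z^2,
\end{equation}
where
\begin{align*}
\mathcal Q={}&2e^{2(v-\phi+\Psi)}\Big[\gamma(1-z^2)^2-3\Delta\Psi-4\nabla v\cdot\nabla\Psi-4|\nabla\Psi|^2\Big]\\
&-4\Phi_{tt}-6\Phi_t^2+4\Phi_tN_t/N.
\end{align*}
Take $\Psi=(1-z^2)(p_1+p_2z)+(1-z^2)^2(p_3+p_4z)$ with $p_i=p_i(t)$. At $z=\pm1$, the $p_i$ enter $\mathcal Q$ only through $\Delta\Psi=4(p_1\pm p_2)$. So the conditions $\mathcal Q(\pm1,t)=0$ determine $p_1,p_2$. Next, $p_3,p_4$ enter $\mathcal Q_z(\pm1,t)$ only through $\partial_z\Delta\Psi$, to which they contribute $\mp32(p_3\pm p_4)$. So they are determined by $\mathcal Q_z(\pm1,t)=0$.

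Now $(1-z^2)^{-2}\mathcal Q$ is a smooth function of the listed variables. When the derivatives of $\sigma$ and $\ln\rho$ vanish, $\Psi=0$ and this function equals $2\gamma e^{2(v-\phi)}>0$. For small $\e$ we may therefore set $a=\int_0^z(1-z^2)^{-1}\sqrt{2\mathcal Q}\,dz$. \fin

On such a tube introduce $s$ by $ds=dt/\rho$, and put $\omega=e^{2\phi-v}$. If $-\Delta_gu=f$, let
$$m(s)=\av{\omega u},\qquad J(s)=\av{\omega u_s},\qquad \overline f(s)=\av{e^{2\phi+v}f}.$$
The unit normal of a slice is $N^{-1}(\partial_t-a\partial_\theta)$, so $4\pi J$ is the flux of $\nabla u$ through it. As $\av\omega=1$, we get
\begin{equation}\label{mJ}
m_s=J+\sigma_s\av{(u-m)\partial_\sigma\omega},\qquad J_s=-\rho^4\,\overline{e^{4\Psi}f}.
\end{equation}

To control $u-m$ we use the following theorem of Li-Zhang \cite{LZ}. If $u>0$ solves $L_gu=u^5$ in the unit ball of $\R^3$, then
\begin{equation}\label{LZ}
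\sup_{B_r}u\cdot\inf_{B_{4r}}u\le C/r\qquad\mbox{for } 0<r<r_0,
\end{equation}
where $C$ and $r_0$ depend only on the ellipticity of $g$ and on bounds for finitely many derivatives of its coefficients.

\begin{lemma}\label{slice}
Given $S$ and $\delta>0$, there is $\e>0$ with the following property. Assume that on $|t-t_0|\le1/\e$ the pair $(\rho,\sigma)$ is $(S,\e)$-slow, and that there either
$$u>0,\ \ -\Delta_gu=u^5,\qquad\mbox{or}\qquad u\ge1,\ \ 0\le-\rho(t_0)^2\Delta_gu\le\e.$$
Then $\max_{t=t_0}u\le(1+\delta)\min_{t=t_0}u$.
\end{lemma}

\pf Take counterexamples $(g_i,u_i)$ with $\e_i\to0$. By scaling, let $t_0=0$ and $\rho(0)=1$. A subsequence of $g_i$ converges in $C^\infty_{loc}$ to a translation invariant metric on $\Sp^2\times\R$, which is parabolic.

Put $\mu_i=\int_{|t|\le1}u_i$. By the weak Harnack inequality, $\inf_Eu_i\asymp\int_Eu_i\asymp\mu_i$ on each slab $E=\{|t|\le l\}$, $l\ge1$. So a subsequence of $u_i/\mu_i$ converges as measures to a positive superharmonic function, which must be constant. In the second case, elliptic estimates make the convergence locally uniform, a contradiction.

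In the first case, testing the equation with cut-off functions gives $\mu_i^{-1}\int_Eu_i^5\to0$ for every $E$. By \eqref{LZ}, $\sup_Eu_i\le C_E/\mu_i$. Hence $\int_Eu_i^6\to0$. The potentials $u_i^4$ are thus small in $L^{3/2}_{loc}$, and Moser iteration gives $u_i\to0$ locally uniformly. Again $u_i/\mu_i$ converges locally uniformly to a positive constant, a contradiction. \fin

\subsection{The radial model}
Let $K(r)=3-r^{3/4}$. For $x\ge0$ we write $r=1/(1+x)$ and set $\kappa_k(x)=r^4K(r)$ for all $k\ge1$. Let $\kappa_0$ be smooth and positive, equal to $1$ on $[0,1]$ and to $3(x-2)^{-4}$ on $[3,\infty)$. For $b>0$, the Volterra equation
$$W_k(x;b)=b-\int_x^\infty(x'-x)\kappa_k(x')W_k(x';b)_+^5\,dx'$$
has a unique bounded solution $W_k\le b$, which is concave in $x$ and continuous in $b$. For $k\ge1$ we denote it by $W$.

\begin{lemma}\label{model}
We have $W_0(0;1)<-1/4$, and $W_0(0;e^{-D_0})>e^{-D_0}/2$ for some $D_0>0$. Moreover $W>0$, and
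\begin{equation}\label{W}
W(x;b)\asymp\frac b{1+b^2r}+b^{-1/2}\qquad\mbox{for } b\ge1,\ x\ge0.
\end{equation}
Finally, there is $C_0$ such that $F(y)=\ln W(0;e^y)$ satisfies
\begin{equation}\label{F}
|F(y)-y|\le C_0e^{4y}\ \mbox{ for } y\le0,\qquad |F(y)+y/2|\le C_0\ \mbox{ for } y\ge0.
\end{equation}
\end{lemma}

\pf For $x\ge3$ we have $W_0(x;1)=(1+(x-2)^{-2})^{-1/2}$. By concavity, $W_0(0;1)\le2^{-1/2}-3\cdot2^{-3/2}<-1/4$. For small $b$, $W_k=b+O(b^5)$. This proves the first sentence.

The function $U(r)=W(x;b)$ is the regular radial solution of $\Delta U+KU^5=0$ in the unit ball of $\R^3$ with $U(0)=b$. As in Ding-Ni \cite{DN}, we use the Pohozaev identity. With
$$p(r)=-r^2U'=\int_0^rq^2KU^5dq,\qquad I(r)=\int_0^rq^3|K'|U^6dq,$$
it reads $3p\,(U+rU')=r^3KU^6+I$, as differentiation shows. Thus, as long as $U>0$,
\begin{equation}\label{Poh}
U=\frac pr+\frac{r^3KU^6+I}{3p}.
\end{equation}
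In particular $U\ge p/r$ never vanishes.

It remains to prove \eqref{W} for large $b$, since the other assertions then follow by continuity. As $b\to\infty$, $b^{-1}U(q/b^2)\to(1+q^2)^{-1/2}$ in $C^1_{loc}$. Fix a large $q_0$. Then \eqref{W} holds for $r\le q_0b^{-2}$. Suppose that $U(q)\le2((bq)^{-1}+b^{-1/2})$ on $[q_0b^{-2},r]$, which is true at the left endpoint. Using the limit profile below $q_0b^{-2}$ and this bound above it, we find
$$p(r)=\frac{1+O(\eta)}b,\qquad I(r)=\frac{I_0+O(\eta)}{b^{3/2}},\qquad r^3U^6\le C\Big(\frac1{q_0^2b^2r}+\frac1{b^3}\Big).$$
Here $\eta=q_0^{-2}+o(1)$ and $I_0=\frac34\int_0^\infty q^{11/4}(1+q^2)^{-3}dq\in(0,1)$. By \eqref{Poh},
$$U(r)=(1+O(\eta))\Big(\frac1{br}+\frac{I_0}3b^{-1/2}\Big).$$
This improves the assumed bound, so it holds up to $r=1$. \fin

\section{The metrics associated with trees}
\subsection{Construction}
Enumerate the finite sequences of natural numbers by $k=0,1,2,\dots$, so that $0$ is the empty sequence and the parent $\pi(k)$ of each $k\ge1$ is smaller than $k$. A {\it tree} is a set $T\ni0$ of indices closed under $\pi$. It is {\it ill-founded} if it contains an infinite branch, and {\it well-founded} otherwise. The trees form a compact subset of $\{0,1\}^{\mathbb N}$, in which the ill-founded ones form a complete analytic set \cite[Section 27]{Ke}.

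Put $C_1=2C_0+6$, $\ell_0=P_0=S_0=0$, and for $k\ge1$
$$\ell_k=12^k\Lambda,\qquad P_k=3\ell_k-2P_{\pi(k)},\qquad D_k=2D_{\pi(k)}+C_1,\qquad S_k=2\ell_{k+1}.$$
Here $\Lambda$ is a large absolute constant. By induction, for $k\ge1$,
\begin{equation}\label{par}
\tfrac52\ell_k\le P_k\le3\ell_k,\qquad D_k+2\le\ell_k/12,\qquad C_0e^{-2\ell_k}\le2^{-k-1}.
\end{equation}
For $k\ge0$ let $A_k=e^{6\ell_{k+1}}$ and $\eta_k=e^{-D_0-5}4^{-k}$. For $k\ge1$ let
$$Z_k=\big\{x:\ \big|\tfrac12\ln(1+x)-(P_k-\ell_k)\big|\le D_k+1\big\},$$
and define $Z_k'$ in the same way with $D_k+2$. Fix smooth cut-off functions with values in $[0,1]$ as follows: $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$; $\zeta_k=1$ on $Z_k$ and $\zeta_k=0$ outside $Z_k'$; and $\zeta_0=0$.

The last parameters are large numbers $s_k$ with $s_{k+1}\ge s_k^3$ and $s_k\ge4^{k+1}A_{k+1}^2$. On each $s_k$ we shall impose finitely many further lower bounds, independent of $T$. In an estimate concerning the index $k$, the symbol $o(1)$ denotes a quantity which is as small as we wish once $s_{k-1}$ is large, with the convention $s_{-1}=s_0$. Set $\tau_k=s_k^2$, $\tau_{-1}=0$, and
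$$H_k(s)=e^{-4\ell_k}s_k^{-2}\kappa_k(s/s_k),\qquad H=H_0+\zeta(s/s_0)\sum_{k\ge1}H_k.$$
Define $\rho=H^{1/4}$, $t=\int_0^s\rho\,ds$, and for $\tau_{k-1}\le s\le\tau_k$,
$$\sigma=\big[S_k+(S_{k+1}-S_k)\zeta(x)\big]\big[1-{\bf1}_T(k)\zeta_k(x)\big],\qquad x=s/s_k.$$
The tree enters only through $\sigma$.

We have $|(s\partial_s)^j\ln H|\le C_j$ for $j\ge1$, and $\partial_t=(s\rho)^{-1}s\partial_s$. Also $(s\rho)^4\ge ce^{-4\ell_i}s_i^2$ for $s\ge s_i$, while $\rho$ and $\sigma$ are constant for $s\le s_0$. Hence the pair is $(S_{k+1},o(1))$-slow for $\tau_{k-1}/2\le s\le2\tau_k$. Lemma \ref{flat} gives a scalar-flat metric on $\Sp^2\times[0,\infty)$, with $|\Psi|\le1/4$. We note that
\begin{equation}\label{len}
\int_0^\infty\sqrt H\,ds<\infty,\qquad e^{2\ell_k}\sqrt H\,ds\asymp|dr|\ \mbox{ when } x=s/s_k\in Z_k'.
\end{equation}

Next we close the tube. For $s\le s_0$ we have $\rho=\rho_0:=s_0^{-1/2}$ and $v=\Psi=0$. Continue this metric to $t<0$, and there multiply $a$ by a cut-off function of $t$. By \eqref{R} the scalar curvature stays nonnegative, and we arrive at a product $\rho_0^2(dt^2+g_\Sigma)$. The surface $\Sigma$ has Gauss curvature $\gamma e^{-2\phi}(1-z^2)^2\ge0$, so it is a convex surface of revolution in $\R^3$. The embedding is smooth at the poles: if $h(l)$ is the radius of the parallel at distance $l$ from a pole, then $1-h'^2$ is $l^6$ times a positive smooth even function. We close the half-cylinder over $\Sigma$ by a fixed smooth convex hypersurface of $\R^4$ containing an open piece of a round sphere, and scale it by $\rho_0$.

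The result is a metric $g_T$ on $\R^3$. Its scalar curvature $R$ is nonnegative, not identically zero, and supported in the cap $\{t\le0\}$. Put $s=0$ and $N=\rho_0$ on the cap, and let $Q_k=\{\tau_{k-1}\le s\le\tau_k\}$. The metric is parabolic, because $(1-s/l)_+$ has Dirichlet integral $4\pi/l$. We denote by $G$ the minimal Green operator of $L=L_{g_T}$.

\subsection{Reduction to the radial model}
Call $f$ {\it admissible} if $0\le f\le A_k$ almost everywhere on each $Q_k$, and put
$$\G_kf(s)=\int_{\tau_{k-1}}^{\tau_k}\min(s,s')H_k(s')\overline f(s')\,ds'.$$
Given $y\in\R$ and $\xi\in C(Q_k)$, let $w=w_k[y,\xi]$ be the solution on $[0,\tau_k]$ of the Volterra equation
$$w(s)=e^y-\int_{\tau_{k-1}}^{\tau_k}(s'-s)_+H_k\,\overline{(w+\xi)_+^5}\,ds'.$$
It depends continuously on $(y,\xi)$. Equivalently,
\begin{equation}\label{w}
w=w(0)+\G_k(w+\xi)_+^5,\qquad w(\tau_k)=e^y.
\end{equation}

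\begin{lemma}\label{comp}
There are $\delta_k>0$ such that, if the $s_k$ are large, $y\le2\ell_{k+1}$ and $|\xi|\le2\delta_k$, then
$$\big|w_k[y,\xi](s)-e^{\ell_k}W_k(s/s_k;e^{y-\ell_k})\big|+2\delta_k\le\eta_k\qquad\mbox{on } [0,\tau_k].$$
\end{lemma}

\pf The second function solves the same equation with $\xi=0$ and with the integral taken over $(0,\infty)$. Both functions are at most $e^{2\ell_{k+1}}$. The measure $sH_k\,ds$ has mass at most $C$, and mass $o(1)$ outside $[\tau_{k-1},\tau_k]$. By Gronwall's lemma the difference is at most $C(k)(\delta_k+o(1))$, with $C(k)$ independent of the $s_i$. \fin

We fix these $\delta_k$. For a function $u$ we write $m_k=m(\tau_k)$ and $m_{-1}=0$.

\begin{proposition}\label{red}
If the $s_k$ are large, the following holds for every tree.
\begin{enumerate}
\item[(i)] Let $k\ge1$, and let $u\ge0$ solve $-\Delta u=f$ on $\{s\ge\tau_{k-1}/2\}$. Assume that $f$ is admissible there, $J(\infty)=0$ and $m_{k-1}\le A_k$. Then
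\begin{equation}\label{key}
|u-m_{k-1}-\G_kf|\le\delta_k\ \mbox{ on } Q_k,\qquad m_k\le A_{k+1}.
\end{equation}
\item[(ii)] If $f$ is admissible on $\R^3$, then $u=Gf$ is finite, $J(\infty)=0$, and \eqref{key} holds for all $k\ge0$.
\item[(iii)] Let $u>0$ solve $-\Delta u=u^5$ on $\{s>0\}$. Then $c(u)\le u\le Ce^{\ell_{k+1}}$ on $Q_k$ for $k\ge1$, and \eqref{key} holds with $f=u^5$ for all large $k$.
\end{enumerate}
\end{proposition}

\pf (i) On $Q_k$ we have $\rho=o(1)$. Lemma \ref{slice}, applied to $1+u$, gives $|u-m|=o(1)(1+m)$ there. The variation of $\sigma$ on $Q_k$ is bounded in terms of $k$. Integrating \eqref{mJ}, we get on $Q_k$
$$u=m_{k-1}+\int_{\tau_{k-1}}^\infty\big(\min(s,s')-\tau_{k-1}\big)H\,\overline{e^{4\Psi}f}\,ds'+o(1)\big(1+\max_{Q_k}m\big).$$
Since $H_i\le Cs_i^{-2}(1+s/s_i)^{-4}$ and $s_{i+1}\ge s_i^3$,
\begin{equation}\label{tail}
\begin{split}
\tau_{k-1}\int_0^\infty H_k\,ds+\int_{\tau_{k-1}}^{\tau_k}s|H-H_k|\,ds&\le\frac C{s_{k-1}},\\
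\tau_k\sum_{j>k}A_j\int_{\tau_{j-1}}^\infty H\,ds\le\sum_{j>k}\frac{CA_j}{s_{j-1}}&\le\frac C{\sqrt{s_k}}.
\end{split}
\end{equation}
As $\Psi=o(1)$ on $Q_k$, the integral equals $\G_kf+o(1)$. Now $\G_kf\le CA_k$, so $\max_{Q_k}m\le CA_k\le A_{k+1}$, and \eqref{key} follows.

(ii) By \eqref{tail}, $\int f\,dv\le CA_0/s_0$. The Green function is bounded away from its pole, so $u$ is finite. The function $1-G(R/8)$ is a bounded nonnegative solution of $Lh=0$. It is subharmonic, hence constant by parabolicity, hence zero. By the symmetry of $G$ we obtain $\int Ru\,dv=8\int f\,dv$, which means $J(\infty)=0$.

The metric $\hat g=\rho_0^{-2}g_T$ does not depend on any parameter on $\{t\le\sqrt{s_0}\}$, and
$$\int R_{\hat g}u\,dv_{\hat g}\le CA_0s_0^{-1/2},\qquad 0\le L_{\hat g}u\le A_0/s_0\ \mbox{ on } Q_0.$$
By Harnack's inequality, $u=o(1)$ on $\{t\le l\}$ for any fixed $l$. On the rest of $Q_0$, Lemma \ref{slice} applies. So the proof of (i) gives \eqref{key} for $k=0$, and (i) then gives it for all $k$.

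(iii) By Lemma \ref{slice}, $|u-m|=o(1)m$ on $Q_k$ for $k\ge1$. So for $s\ge\tau_0$, \eqref{mJ} takes the form
$$m_s=J+\mathcal Em,\qquad \int|\mathcal E|\,ds\le1,\qquad J_s\le-cHm^5.$$
If the decreasing function $J$ were negative somewhere, $m\exp(-\int\mathcal E)$ would become negative. Hence $J\ge0$, and $m(s')\ge c\,m(s)$ for $s'\ge s$. Integrating over $[s_k/2,s_k]$ and over $[s_k,2s_k]$, we find
$$m(s_k)\ge cs_kJ(s_k)\ge ce^{-4\ell_k}m(s_k)^5.$$
Thus $m(s_k)\le Ce^{\ell_k}$ and $J(s_k)\to0$. As $\tau_k\le s_{k+1}$, the bounds on $u$ follow, and (i) applies for large $k$. \fin

\section{Proof of Theorem \ref{t1}}
\subsection{Nonexistence for well-founded trees}\label{non}
Let $T$ be well-founded, and let $u>0$ solve $-\Delta u=u^5$ on $\{s>0\}$. We show that the axis $\{z=1,\ s\ge1\}$ has finite length in $u^4g_T$. In this subsection constants may depend on $u$, and all statements concern large $k$.

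Put $w=m_{k-1}+\G_ku^5$, $\xi=u-w$ on $Q_k$, and $e^{y_k}=w(\tau_k)$. By Proposition \ref{red} and \eqref{w}, we have $w=w_k[y_k,\xi]$, $|\xi|\le\delta_k$ and $-C\le y_k\le2\ell_{k+1}$. Lemma \ref{comp} gives
\begin{equation}\label{prof}
\big|u-e^{\ell_k}W(s/s_k;e^{y_k-\ell_k})\big|\le\eta_k\quad\mbox{on } Q_k.
\end{equation}
Moreover $w(0)=m_{k-1}$ differs from $e^{y_{k-1}}$ by at most $\eta_{k-1}$. Hence
\begin{equation}\label{rec}
|y_{k-1}-\ell_k-F(y_k-\ell_k)|\le2^{-k-1}.
\end{equation}

Call $k$ {\it active} if $y_k>\ell_k$. For such $k$, \eqref{F} and \eqref{rec} give
\begin{equation}\label{act}
|y_k-3\ell_k+2y_{k-1}|\le2C_0+2.
\end{equation}
So $y_k\le3\ell_k+C$ for every $k$, that is, $y_{k-1}\le\ell_k/4+C$. Consequently $y_k\ge2\ell_k$ if $k$ is active. If $k$ is not active, we first get $y_k\le y_{k-1}+C_0+1\le\ell_k/2$, and then $|y_k-y_{k-1}|\le2^{-k}$ by \eqref{F} and \eqref{par}.

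Put $d_k=|y_k-P_k|-D_k$. Let $j<k$ be consecutive active indices, and let $i=\pi(k)$. Then $|y_{k-1}-y_j|\le1$, and \eqref{act} yields
\begin{equation}\label{exp}
d_k\ge2\big(|y_j-P_i|-D_i\big)-2C_1.
\end{equation}
If $i=j$, this reads $d_k\ge2d_j-2C_1$. If $i\ne j$, we call $(j,k)$ a {\it break}. In that case \eqref{par} and $2\ell_j\le y_j\le3\ell_j+C$ give $|y_j-P_i|-D_i\ge\ell_j$, whether $i<j$ or $i>j$. So $d_k\ge\ell_j$ at a break.

The length element of the axis is
$$u^2e^{v(1)}\sqrt H\,ds\le Cu^2e^{-\sigma}\sqrt H\,ds.$$
On $Q_k$ we have $u^2e^{-\sigma}\le C$, unless $k\in T$ and $s/s_k\in Z_k'$. By \eqref{len}, only these exceptional zones matter. On $Z_k'$ we have $r\le e^{-2\ell_k}$. Also
$$\frac{b^2r}{(1+b^2r)^2}\le e^{-|\ln(b^2r)|}.$$
So by \eqref{W}, \eqref{len} and \eqref{prof}, the $k$-th zone has length at most $Ce^{-2\ell_k}$ if $k$ is not active, and at most
$$Ce^{-2\ell_k}+C\min(1,e^{-2d_k})$$
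if $k$ is active.

If there are finitely many breaks, all large active indices lie on one branch. Only finitely many of them belong to $T$, and the length is finite. Suppose there are infinitely many breaks. After a break $(j,k)$ with $j$ large, the numbers $d$ at the successive active indices are at least $\ell_j,\ \ell_j+1,\ \ell_j+2,\dots$ until the next break, by \eqref{exp}. Their total contribution is at most $C\sum_je^{-2\ell_j}$, and the length is again finite.

\subsection{Existence for ill-founded trees}\label{ex}
Let $\mathcal B\subset T$ be an infinite branch, including its root $0$. Define
$$I_0=[-D_0,0],\qquad I_k=\begin{cases}[P_k-D_k,\,P_k+D_k]&\mbox{if } k\in\mathcal B,\ k\ge1,\\ [-\ell_k,\,\ell_k/2]&\mbox{if } k\notin\mathcal B.\end{cases}$$
Let $\mathcal X$ be the set of sequences $(y_k,\xi_k)_{k\ge0}$ with $y_k\in I_k$, $\xi_k\in C(Q_k)$ and $|\xi_k|\le2\delta_k$. It is closed and convex in the Fr\'echet space $\prod_k(\R\times C(Q_k))$.

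Given an element of $\mathcal X$, put $w_k=w_k[y_k,\xi_k]$ and $f=(w_k+\xi_k)_+^5$ on $Q_k$. This $f$ is admissible. Let $u=Gf$ and $\Theta_k=w_k(0)-m_{k-1}$. Define
$$\xi_k^*=u-m_{k-1}-\G_kf,\qquad y_k^*=\mbox{the point of $I_k$ nearest to } y_k\pm\Theta_k,$$
with the plus sign exactly when $k\in\mathcal B$. By Proposition \ref{red}, this maps $\mathcal X$ into itself. The map is continuous by dominated convergence, and its image is relatively compact by local $W^{2,p}$ estimates. The Schauder-Tychonoff theorem gives a fixed point. There, by \eqref{w},
$$u=w_k+\xi_k-\Theta_k\quad\mbox{on } Q_k.$$

We claim that every $\Theta_k$ vanishes. If $\Theta_k\ne0$, then either $y_k$ is the right endpoint of $I_k$ and $\pm\Theta_k>0$, or it is the left endpoint and $\pm\Theta_k<0$. For $k=0$, Lemmas \ref{model} and \ref{comp} exclude both cases.

Let $k\ge1$, and let $j$ be the largest element of $\mathcal B$ below $k$. Assume inductively that
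$$\Theta_{k-1}=0,\qquad |y_{k-1}-P_j|\le D_j+1-2^{1-k},$$
which holds for $k=1$. Then $|m_{k-1}-e^{y_{k-1}}|\le\eta_{k-1}$ and $-D_0-1\le y_{k-1}\le\ell_k/3$. Put
$$E=\ell_k+F(y_k-\ell_k)-y_{k-1}.$$
Lemma \ref{comp} gives $|\Theta_k-e^{y_{k-1}}(e^E-1)|\le5\eta_k$. So $\Theta_k$ is nonzero and has the sign of $E$ whenever $|E|>2^{-k-1}$.

If $k\in\mathcal B$, then $j=\pi(k)$, and \eqref{F} gives
$$\big|E+\tfrac12(y_k-P_k)\big|\le C_0+D_j+1=\tfrac12D_k-2.$$
Thus $E\le-2$ at the right endpoint and $E\ge2$ at the left one, which forces $\Theta_k=0$.

If $k\notin\mathcal B$, then $|E-(y_k-y_{k-1})|\le2^{-k-1}$. Thus $E\ge1$ at the right endpoint and $E\le-1$ at the left one, and again $\Theta_k=0$. It follows that $|E|\le2^{-k-1}$ and $|y_k-y_{k-1}|\le2^{-k}$. In both cases the induction continues, and the claim is proved.

Hence $Lu=u^5$ in $\R^3$, so $u$ is smooth and positive, and \eqref{prof} holds for $k\ge1$. Let $k\in\mathcal B$, $k\ge1$, and $b=e^{y_k-\ell_k}$. The interval $|\ln(b^2r)|\le2$ lies in $Z_k$. On it $\sigma=0$, so $g_T\ge c\rho^2dt^2$, and $u\ge ce^{\ell_k}b$ by \eqref{W}. By \eqref{len}, every curve crossing this region has length at least $c$ in $u^4g_T$. A divergent curve crosses infinitely many such regions, so $u^4g_T$ is complete.

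\subsection{Conclusion}
The metric $N^{-2}g_T$ dominates $dt^2$ on the tube, so it is complete. It depends continuously on $T$, since on a compact set it involves only finitely many indices. We have shown that it belongs to $\Y_+(\R^3)$ exactly when $T$ is ill-founded. With Proposition \ref{borel}, this proves the first assertion.

For the second one we choose another representative of the conformal class. Let $T$ be infinite and $b_k=e^{P_k-\ell_k}$. Put
$$V=1\ \mbox{ on } Q_0,\qquad V=e^{P_{k-1}}+e^{\ell_k}W(s/s_k;b_k)\ \mbox{ on } Q_k,\ k\ge1.$$
By \eqref{W}, both values of $V$ at $s=\tau_k$ are comparable to $e^{P_k}$. So there is a smooth admissible $f$, independent of $T$, with $V^5\le f\le CV^5$. Let $u_*=Gf$. From the equation of $W$ we get, on $Q_k$ with $k\ge1$,
$$e^{\ell_k}\big(W(s/s_k;b_k)-W(0;b_k)\big)-1\le\G_kf\le CV.$$
By \eqref{key}, the upper bound gives $m_k\le Ce^{P_k}$ and then $u_*\le CV$. Hence $u_*^4g_T$ has scalar curvature $8f/u_*^5\ge c_*$, with $c_*>0$ independent of $T$. The lower bound gives $u_*\ge ce^{\ell_k}b_k$ where $|\ln(b_k^2r)|\le2$. As $T$ is infinite, $u_*^4g_T$ is complete.

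The function $u_*$ is a pointwise limit of solutions of Dirichlet problems, each of which is locally constant in $T$. So $T\mapsto c_*u_*^4g_T$ is a Borel map into the complete metrics with $R\ge1$. The preimage of $\Y_+(\R^3)$ is the set of ill-founded trees, which is not Borel. \fin

\section{A ladder end and constants of arbitrary sign}
To prove Theorem \ref{t2}, we attach to $(\R^3,g_T)$ a second end, independent of $T$, which allows $\lambda=1$ and excludes $\lambda\le0$. The gluing is a conformal connected sum of nondegenerate metrics, in the spirit of \cite{MPU}.

\subsection{The manifold}
Let $X_0=(\R^3,g_T)$. Let $X_i$ and $X_i'$, $i\ge1$, be copies of the round $\R P^3$ with $R=8$, called {\it beads}. We join the pairs
$$X_{i-1}X_i,\qquad X_iX_i',\qquad X_i'X_{i+1}'\qquad(i\ge1)$$
by necks. For this we mark three points on $\R P^3$ and one point in the round part of the cap of $X_0$. Near a marked point the metric is $\varphi^4|dx|^2$, where $\varphi=(1+\beta|x|^2)^{-1/2}$ and $\beta\ge1/3$. In this section $r$ is a small fixed radius with $\beta r^2\le1$, and constants do not depend on $r$, on $T$ or on the neck parameters.

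A neck has a parameter $\e\ll r^4$. We identify the coordinates $x,\tilde x$ at its two marked points by $\tilde x=\e^2x/|x|^2$. On $\mathcal N=\{\e^2/r\le|x|\le r\}$ we use the metric $\psi^4|dx|^2$, where
$$\psi=\chi(\tilde x)\varphi(x)+\chi(x)\frac\e{|x|}\tilde\varphi(\tilde x),\qquad \chi(x)=1-\zeta(2\e^{-1/4}|x|).$$
The construction is symmetric in the two sides, and it changes the original metrics only in balls of radius $\e^{1/4}$. For $|x|\ge\e$ we have $\psi\le2$ and $-\Delta\psi\ge3\beta\varphi^5-C\e^{1/4}$. So $R\ge c$ on all necks, and their diameters are bounded.

If $Lh\le32$ in $\mathcal N$ and $h\le0$ on $\partial\mathcal N$, then $-\Delta(\psi h)\le C(1+\e^5|x|^{-5})$. Comparing $\psi h$ with $C(r^2-|x|^2)+C\e|x|^{-1}(r^2-|\tilde x|^2)$, we get
\begin{equation}\label{neck}
h\le Cr^2\quad\mbox{in } \mathcal N.
\end{equation}

Call the resulting manifold $(M,\tilde g_T)$. For $X=X_0$ or a bead, let $X^\circ$ be the part of $X$ outside the open coordinate balls of radius $r$ used for necks. We write $G_X$ and $G_M$ for the minimal Green operators.

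\begin{lemma}\label{dec}
Let $f$ be admissible on $X_0^\circ$, with $0\le f\le32$ elsewhere, and let all neck parameters be at most $\e$. Then $u=G_Mf$ is finite, $J(\infty)=0$, and for every $X$,
$$|u-G_X(f{\bf1}_{X^\circ})|\le C(r^2+\e^{1/4}/r)\quad\mbox{on } X^\circ.$$
\end{lemma}

\pf Put $u_X=G_X(f{\bf1}_{X^\circ})$. The function $u_{X_0}$ is bounded in $C^1$ on the round part of the cap. Cut it off in a fixed ball about the marked point and add a large constant. Since $R\ge c$ on that part, on the beads and on the necks, we obtain a supersolution of $Lu=f$ on $M$. Thus $u\le u_{X_0}+C$ on $X_0^\circ$, and $u\le C$ elsewhere. Also $u\ge u_{X_0}-C$ on $X_0^\circ$, by comparison with the Dirichlet potential of $f$ in $X_0^\circ$.

So $u-u_X$ is bounded on $X$ minus the balls of radius $\e^{1/4}$, and there $0\le L(u-u_X)\le32\cdot{\bf1}_{X\setminus X^\circ}$. The maximum principle, valid on $X_0$ by parabolicity, gives
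$$|u-u_X|\le32\,G_X{\bf1}_{X\setminus X^\circ}+C\e^{1/4}\sum_pG_X(\cdot,p),$$
where $p$ runs over the centers of the balls. This implies the estimate. Finally, $u-u_{X_0}$ is bounded and harmonic on the parabolic tube, so it has zero flux. \fin

\subsection{The positive constant}
On a bead $X$ we have $L1=1$, and the other eigenvalues of $L$ are at least $35/3$. Hence $I-5G_X$ is invertible on $C(X)$. By the contraction principle there is $\delta\in(0,1/4)$ such that, for all small $r$ and all $\xi\in C(X^\circ)$ with $|\xi|\le\delta$, the equation
$$w=G_X\big({\bf1}_{X^\circ}(w+\xi)^5\big)$$
has a solution $w_X[\xi]$, continuous in $\xi$, with $|w_X[\xi]-1|\le1/4$. We fix $r$, and then an upper bound for the neck parameters, so that the error in Lemma \ref{dec} is at most $\min(\delta,\delta_0)$ and the bound in \eqref{neck} is less than $1/2$.

Let $T$ be ill-founded. We repeat the argument of Subsection \ref{ex} with $G_M$ in place of $G$ and $Q_0\cap X_0^\circ$ in place of $Q_0$, and with two new families of variables.
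\begin{itemize}
\item For each bead take $\xi_X\in C(X^\circ)$ with $|\xi_X|\le\delta$. Put $f=(w_X[\xi_X]+\xi_X)^5$ on $X^\circ$, and $\xi_X^*=u-w_X[\xi_X]$.
\item For each neck take $\xi_{\mathcal N}\in C(\mathcal N)$ with $0\le\xi_{\mathcal N}\le2$. Put $f=\xi_{\mathcal N}^5$ on $\mathcal N$, and $\xi_{\mathcal N}^*=\min(u,2)$.
\end{itemize}
Lemma \ref{dec} gives $|\xi_X^*|\le\delta$. With Proposition \ref{red}(ii) it gives $|\xi_0^*|\le2\delta_0$ and $m_0\le A_1$. Then Proposition \ref{red}(i) gives $|\xi_k^*|\le\delta_k$ for $k\ge1$. So there is again a fixed point, and all $\Theta_k$ vanish by the same induction.

At the fixed point $u\le3/2$ on the boundary of each neck. By \eqref{neck} with $h=u-3/2$, we have $u<2$ in the necks. Therefore $Lu=u^5$ on $M$. The metric $u^4\tilde g_T$ is complete along the tube as before. It is complete along the ladder because $u\ge1/2$ on $X^\circ$ for every bead.

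If $T$ is well-founded, there is no complete solution with $\lambda=1$, since Subsection \ref{non} uses only the tube.

\subsection{Nonpositive constants}
We finally choose the neck parameters. Let $u>0$ solve $Lu=\lambda u^5$ on $M$ with $\lambda\le0$, and put $\mu(X)=\max_{X^\circ}u$ for each bead. Since $Lu\le0$, we have $u\le\mu(X)+\mu(Y)$ on the neck joining two beads $X$ and $Y$. Comparison with Green functions, as in Lemma \ref{dec}, gives
$$\mu(X_i')\le\frac Cr\sum_Y\e_Y^{1/4}\big(\mu(X_i')+\mu(Y)\big),$$
where $Y$ runs over the neighbors of $X_i'$ and $\e_Y$ is the parameter of the corresponding neck. For small parameters this yields
\begin{equation}\label{mu}
\mu(X_i')\le\frac Cr\sum_Y\e_Y^{1/4}\mu(Y).
\end{equation}

First fix the parameters of the necks $X_{i-1}X_i$. There are numbers $h_i\ge1$, independent of $u$ and of the remaining parameters, such that $\mu(X_i)\le C(u)h_i$. This follows from Harnack's inequality along these necks if $\lambda=0$, and from the Keller-Osserman estimate if $\lambda=-1$.

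Next choose the parameter of $X_iX_i'$ with $\e^{1/4}h_i\le2^{-i}$. In the same way we get $\mu(X_i')\le C(u)h_i'$, with $h_i'$ independent of $u$ and of the last family of parameters. Choose the parameter of $X_i'X_{i+1}'$ with $\e^{1/4}(h_i'+h_{i+1}')\le2^{-i}$.

By \eqref{mu}, $\mu(X_i')\le C(u)2^{-i}$. So a divergent curve through $X_1',X_2',\dots$ has finite length in $u^4\tilde g_T$. Thus there is no complete solution with $\lambda\le0$, for any tree.

Multiplying $\tilde g_T$ by $\rho_0^2N^{-2}$ on the tube, we obtain a complete metric on $M$ which depends continuously on $T$. It belongs to $\Y(M)$ exactly when $T$ is ill-founded. By Proposition \ref{borel}, Theorem \ref{t2} is proved. \fin

\begin{thebibliography}{99}
\bibitem{AM} P. Aviles and R. McOwen, Conformal deformation to constant negative scalar curvature on noncompact Riemannian manifolds, {\it J. Differential Geom. 27}, 225-239 (1988).

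\bibitem{BM} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, {\it Comm. Partial Differential Equations 16}, 1223-1253 (1991).

\bibitem{CM} Hongyu Chen and L. Ma, Complete conformal metrics of constant positive scalar curvature with prescribed isolated singularities, arXiv:2610.31058.

\bibitem{DN} W.-Y. Ding and W.-M. Ni, On the elliptic equation $\Delta u+Ku^{(n+2)/(n-2)}=0$ and related topics, {\it Duke Math. J. 52}, 485-506 (1985).

\bibitem{FRW} M. Foreman, D. Rudolph and B. Weiss, The conjugacy problem in ergodic theory, {\it Ann. Math. 173}, 1529-1586 (2011).

\bibitem{G} N. Gro{\ss}e, The Yamabe equation on manifolds of bounded geometry, arXiv:0912.4398.

\bibitem{J} Z. Jin, A counterexample to the Yamabe problem for complete noncompact manifolds, {\it Lecture Notes in Math. 1306}, 93-101 (1988).

\bibitem{Ka} A. Karakhanyan, Singular Yamabe problem for scalar flat metrics on the sphere, arXiv:1711.01669.

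\bibitem{KX} D. Kazaras and K. Xu, Drawstrings and flexibility in the Geroch conjecture, arXiv:2309.03756.

\bibitem{K} J. Kazdan, {\it Prescribing the Curvature of a Riemannian Manifold}, CBMS Regional Conf. Ser. in Math. 57, Amer. Math. Soc. (1985).

\bibitem{Ke} A. Kechris, {\it Classical Descriptive Set Theory}, Springer (1995).

\bibitem{L} D. Labutin, Thinness for scalar-negative singular Yamabe metrics, arXiv:math/0506226.

\bibitem{LNN} M.-C. Lee, A. Naber and R. Neumayer, $d_p$-convergence and $\epsilon$-regularity theorems for entropy and scalar curvature lower bounds, {\it Geom. Topol. 27}, 227-350 (2023).

\bibitem{LZh} W. Li and H. Zhang, Singular Yamabe metrics on complements of closed sets, arXiv:2610.21963.

\bibitem{LZ} Y.Y. Li and L. Zhang, A Harnack type inequality for the Yamabe equation in low dimensions, {\it Calc. Var. PDE 20}, 133-151 (2004).

\bibitem{LN} C. Loewner and L. Nirenberg, Partial differential equations invariant under conformal or projective transformations, in {\it Contributions to Analysis}, Academic Press, 245-272 (1974).

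\bibitem{MP} R. Mazzeo and F. Pacard, Constant scalar curvature metrics with isolated singularities, {\it Duke Math. J. 99}, 353-418 (1999).

\bibitem{MPU} R. Mazzeo, D. Pollack and K. Uhlenbeck, Connected sum constructions for constant scalar curvature metrics, {\it Topol. Methods Nonlinear Anal. 6}, 207-233 (1995).

\bibitem{S} R. Schoen, The existence of weak solutions with prescribed singular behavior for a conformally invariant scalar equation, {\it Comm. Pure Appl. Math. 41}, 317-392 (1988).

\bibitem{SY} R. Schoen and S.-T. Yau, Conformally flat manifolds, Kleinian groups and scalar curvature, {\it Invent. Math. 92}, 47-71 (1988).

\bibitem{Y} S.-T. Yau, Problem section, in {\it Seminar on Differential Geometry}, Ann. of Math. Stud. 102, 669-706 (1982).
\end{thebibliography}
\end{document}
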